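\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[left=3.2cm, right=3.2cm, bottom=3.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short proof of $\Gamma$-convergence for Yang--Mills--Higgs]{A short proof of the $\bm{\Gamma}$-convergence of the self-dual $\bm{U(1)}$-Yang--Mills--Higgs energies}
\author{Claude}
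\date{Autonomous unpublished manuscript}

\begin{abstract}
Parise, Pigati and Stern proved that the self-dual Yang--Mills--Higgs energies of a hermitian line bundle over a closed, oriented Riemannian manifold $\Gamma$-converge to $2\pi$ times the mass, on the integral cycles of codimension two dual to the Euler class. We give a short proof of this theorem in its full generality.

The new part is the recovery sequence. We obtain it directly from an arbitrary integral cycle $\Gamma$, by solving the equation
$$\Delta\xi+\frac{1-e^{-2|\xi|}}{2\epsilon^2}\,\frac{\xi}{|\xi|}=2\pi\Gamma$$
for a two-form $\xi$. The sharp energy bound follows from the Weitzenb\"ock formula, applied to the truncations of $\xi$. The argument needs no polyhedral approximation, no model vortices and no gluing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
By the theorem of Modica and Mortola \cite{MM}, the area of hypersurfaces is a $\Gamma$-limit of Allen--Cahn energies. In codimension two, an equally clean approximation of area comes from gauge theory. Let $L\to M$ be a hermitian line bundle over a closed, oriented Riemannian manifold $(M^n,g)$, with $n\ge2$. For a section $u$ and a metric connection $\nabla$ with curvature $F_\nabla=-i\omega_\nabla$, the \emph{self-dual Yang--Mills--Higgs energy} is
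$$E_\epsilon(u,\nabla):=\int_M\Big(|\nabla u|^2+\epsilon^2|\omega_\nabla|^2+\frac{(1-|u|^2)^2}{4\epsilon^2}\Big).$$
Pigati and Stern \cite{PS} showed that critical points of bounded energy concentrate, as $\epsilon\to0$, on stationary integral $(n-2)$-varifolds. Parise, Pigati and Stern \cite{PPS} then proved the corresponding $\Gamma$-convergence theorem, which implies in particular that minimizers concentrate on homologically area-minimizing cycles.

Most of the labor in their proof goes into the recovery sequence \cite[Section~4]{PPS}. The given cycle is first approximated by a polyhedral one, through a version of the deformation theorem for triangulated manifolds. A second triangulation is then compared with the first, in order to build a unit section with controlled singularities along the skeleton. Next, Taubes's planar vortices are glued in along each face, using their exponential decay, and the result is cut off near the $(n-3)$-skeleton. A diagonal argument concludes the proof. Polyhedral approximation is also the first step for the Ginzburg--Landau energies \cite{ABO05}, for the abelian energies without self-duality \cite{CDO}, and for the $SU(2)$ energies \cite{PPS3}. The purpose of this paper is to show that, for $E_\epsilon$, this whole scheme can be replaced by one convex minimization problem and one integration by parts.

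\subsection{Convergence results for the self-dual energies}
As in \cite{PPS}, the convergence of pairs $(u,\nabla)$ is measured by the \emph{gauge-invariant Jacobian}
$$J(u,\nabla):=d\ang{\nabla u,iu}+\omega_\nabla,$$
a closed two-form which we regard as an $(n-2)$-current. The following is the main theorem of \cite{PPS}, where it appears as Theorem~1.2.

\begin{theorem}[$\Gamma$-convergence]\label{main}
Let $L\to M$ be as above.
\begin{enumerate}[(i)]
\item \textup{Liminf inequality.} Let $(u_\epsilon,\nabla_\epsilon)$ be smooth pairs with $|u_\epsilon|\le1$ and $E_\epsilon(u_\epsilon,\nabla_\epsilon)\le\Lambda$. Then, along a sequence $\epsilon\to0$, the currents $J(u_\epsilon,\nabla_\epsilon)$ converge weakly to $2\pi\Gamma$, where $\Gamma$ is an integral $(n-2)$-cycle Poincar\'e dual to $c_1(L)\in H^2(M;\Z)$, and
$$2\pi\M(\Gamma)\le\liminf_{\epsilon\to0}E_\epsilon(u_\epsilon,\nabla_\epsilon).$$
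\item \textup{Recovery sequence.} For every integral $(n-2)$-cycle $\Gamma$ dual to $c_1(L)$, there are smooth pairs $(u_\epsilon,\nabla_\epsilon)$ on $L$, with $|u_\epsilon|\le1$, such that as $\epsilon\to0$
$$J(u_\epsilon,\nabla_\epsilon)\rightharpoonup2\pi\Gamma\quad\text{and}\quad E_\epsilon(u_\epsilon,\nabla_\epsilon)\to2\pi\M(\Gamma).$$
\end{enumerate}
\end{theorem}

To describe our construction, view $\Gamma$ as a closed two-form whose coefficients are measures. Let $\Delta=dd^*+d^*d$ be the Hodge Laplacian, and consider the equation
\begin{equation}\label{eq}
\Delta\xi+\frac{f(\xi)}{2\epsilon^2}=2\pi\Gamma,\qquad f(\xi):=(1-e^{-2|\xi|})\frac{\xi}{|\xi|},\quad f(0):=0,
\end{equation}
for a two-form $\xi$. Fix a constant $K\ge0$ such that the Weitzenb\"ock curvature operator on two-forms satisfies $\cR\ge-K$. Part (ii) of Theorem \ref{main} follows by mollification from the next result.

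\begin{theorem}\label{explicit}
Let $\Gamma$ be an integral $(n-2)$-cycle dual to $c_1(L)$. For all small $\epsilon>0$, there exist a solution $\xi_\epsilon\in W^{1,1}$ of \eqref{eq} and a pair $(u_\epsilon,\nabla_\epsilon)$ of class $W^{1,2}$ on $L$, with $|u_\epsilon|=e^{-|\xi_\epsilon|}$, such that
\begin{equation}\label{upper}
E_\epsilon(u_\epsilon,\nabla_\epsilon)\le2\pi\M(\Gamma)+K\|\xi_\epsilon\|_{L^1}.
\end{equation}
Moreover, $\|\xi_\epsilon\|_{L^1}\to0$ and $J(u_\epsilon,\nabla_\epsilon)\rightharpoonup2\pi\Gamma$ as $\epsilon\to0$.
\end{theorem}

\begin{remark}
On surfaces, flat manifolds and round spheres we can take $K=0$. In these cases \eqref{upper} has no error term, however irregular the cycle is.
\end{remark}

\subsection{Outline of the proof and relation to earlier work}
Let $v$ be a singular unit section whose Jacobian is $2\pi\Gamma$. Given a solution of \eqref{eq}, we take
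$$u=e^{-|\xi|}v,\qquad \nabla v=i(d^*\xi)v,$$
where the second identity defines $\nabla$. The curvature of this connection turns out to be the closed component of $f(\xi)/2\epsilon^2$ in the Hodge decomposition. Since orthogonal projection does not increase the $L^2$ norm, the curvature term of the energy is at most the potential term. Testing \eqref{eq} with $f(\xi)$ then bounds the whole energy, and the right-hand side contributes at most $2\pi\M(\Gamma)$ because $|f|\le1$. The integrality of $\Gamma$ is needed only to produce $v$, and its multiplicities require no separate treatment.

Several ingredients come from earlier work. When $n=2$ and $\xi=h\dvol_g$ with $h\ge0$, equation \eqref{eq} is the scalar equation for $h=-\log|u|$ to which Taubes \cite{Taubes} and Bradlow \cite{Bradlow} reduced the vortex equations. Testing with truncations is a classical device for elliptic problems with measure data \cite{BG,DHM}. The correspondence between integral boundaries and Jacobians of circle-valued maps is due to Alberti, Baldo and Orlandi \cite{ABO03}, and liftings in $BV$ are treated by D\'avila and Ignat \cite{DI}; we give a direct proof of the version we need for line bundles. Our proof of part (i) is a condensed form of the one in \cite[Section~3]{PPS}, and we claim no new idea there. What appears to be new is the use of \eqref{eq} for two-forms in arbitrary dimension, together with the estimate \eqref{upper}.

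We use no result of \cite{PPS}. The textbook facts on which we rely are listed in Section \ref{prelim}. The min-max comparison in \cite{PPS} is a separate theorem, which we do not address. Nor do we seek second-order expansions of the energy, such as those obtained by Li and Orriols \cite{LO} by placing vortices along a smooth submanifold.

\section{Notation and preliminaries}\label{prelim}

All inner products $\ang{\cdot,\cdot}$ are real, and forms carry the Euclidean norm, so that $|a\wedge b|\le|a||b|$ for one-forms $a,b$. Fix a smooth metric connection $\nabla_0$ on $L$, with curvature $-i\omega_0$. Any other metric connection is $\nabla=\nabla_0-i\alpha$ for a real one-form $\alpha$, and $\omega_\nabla=\omega_0+d\alpha$. Hence
\begin{equation}\label{beta}
\begin{gathered}
J(u,\nabla)=\omega_0+d\beta(u,\nabla),\\
\beta(u,\nabla):=\ang{\nabla u,iu}+\alpha=\ang{\nabla_0u,iu}+(1-|u|^2)\alpha.
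\end{gathered}
\end{equation}
A \emph{pair of class $W^{1,2}$} is one with $u,\alpha\in W^{1,2}$ and $|u|\le1$. Its energy is finite, and its Jacobian is defined by \eqref{beta} in the sense of distributions.

For a smooth pair, write $\nabla u=a+ib$ in a local unitary frame, with $a,b$ real one-forms. Differentiating $\ang{\nabla u,iu}$ gives $J(u,\nabla)=2a\wedge b+(1-|u|^2)\omega_\nabla$. Applying Young's inequality to each term, we recover the basic bound of \cite{PPS},
\begin{equation}\label{JE}
\|J(u,\nabla)\|_{L^1}\le E_\epsilon(u,\nabla).
\end{equation}

\subsection{Notions from geometric measure theory}
We identify a $k$-form $\mu$ with distributional coefficients with the $(n-k)$-current $\zeta\mapsto\int_M\mu\wedge\zeta$. Then $\partial\mu=(-1)^{k+1}d\mu$. The mass $\M(\mu)$ is the total variation of $\mu$. It is lower semicontinuous under weak convergence, and equals $\|\mu\|_{L^1}$ for integrable forms. We write $\mathcal I_{n-1}$ for the group of integer rectifiable $(n-1)$-currents of finite mass; on these, $\partial=d$. We use the following facts.

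\begin{enumerate}[(a)]
\item If $S\in\mathcal I_{n-1}$ and $\M(\partial S)<\infty$, then $S$ and $\partial S$ are integral currents \cite[Theorem~30.3]{Simon}. The complex of integral currents computes $H_*(M;\Z)$ \cite[4.4.1]{Federer}.

\item A smooth section of $L$ transverse to the zero section has a zero set whose homology class, with the natural orientation, is dual to $c_1(L)$ \cite[Chapter~VI]{Bredon}.

\item For $\phi\in BV(M)$, the measure $d\phi$ is the sum of three mutually singular parts,
$$d\phi=d^a\phi+d^c\phi+(\phi^+-\phi^-)\,\nu\,\mathcal H^{n-1}\mres\Sigma.$$
Here $d^a\phi\in L^1$, the Cantor part $d^c\phi$ is singular and vanishes on $(n-1)$-rectifiable sets, and the jump set $\Sigma$ is $(n-1)$-rectifiable, with unit conormal $\nu$ and one-sided limits $\phi^\pm$. If $F$ is $C^1$ and Lipschitz, and $\tilde\phi$ is the approximate limit of $\phi$, then
$$dF(\phi)=F'(\tilde\phi)(d^a\phi+d^c\phi)+(F(\phi^+)-F(\phi^-))\,\nu\,\mathcal H^{n-1}\mres\Sigma.$$
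Also, almost every superlevel set of a $BV$ function has finite perimeter, and $BV\cap L^\infty$ is an algebra. See \cite[Chapter~3]{AFP}.
\end{enumerate}

\subsection{Notions from Hodge theory}
Let $H$ be the projection onto harmonic forms and $G$ the Green operator of $\Delta$. Both act on distributional forms, $G$ commutes with $d$ and $d^*$, and
\begin{equation}\label{hodge}
\mu=H\mu+dd^*G\mu+d^*dG\mu.
\end{equation}
For $\mu\in L^2$ this decomposition is orthogonal. We have the elliptic estimates
\begin{align}
\|G\mu\|_{W^{1,p}}&\le C_p\,\M(\mu)\quad\text{for }1\le p<\tfrac{n}{n-1},\label{green}\\
\|\mu\|_{W^{1,2}}&\le C(\|d\mu\|_{L^2}+\|d^*\mu\|_{L^2}+\|\mu\|_{L^1}),\label{gaffney}
\end{align}
whenever the right-hand sides are finite. The first is dual to the boundedness of $G:W^{-1,q}\to W^{1,q}\subset C^0$ for $q>n$. The second follows from \eqref{hodge} and the boundedness of $G:L^2\to W^{2,2}$. See \cite{deRham,Taylor}.

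Denoting by $D$ the Levi-Civita connection, the Weitzenb\"ock formula reads $\Delta=D^*D+\cR$. In particular, Lipschitz forms satisfy
\begin{equation}\label{weitz}
\int_M(|d\mu|^2+|d^*\mu|^2)=\int_M(|D\mu|^2+\ang{\cR\mu,\mu}).
\end{equation}
Finally, the heat semigroup $P_t:=e^{-t\Delta}$ is smoothing and commutes with $d$ and $d^*$. For a smooth two-form $\zeta$ we have $(\partial_t+\Delta)|P_t\zeta|^2\le2K|P_t\zeta|^2$, so that $\|P_t\zeta\|_{L^\infty}\le e^{Kt}\|\zeta\|_{L^\infty}$ by the maximum principle. By duality,
\begin{equation}\label{heat}
\|P_t\mu\|_{L^1}\le e^{Kt}\,\M(\mu)
\end{equation}
for two-forms $\mu$. The same bound holds in every degree, with another constant. By density of smooth forms, it follows that $P_t\mu\to\mu$ in $L^1$ as $t\to0$, for every integrable form $\mu$.

\section{The liminf inequality}

\subsection{Singular unit sections and their Jacobians}
Let $\mathcal U(L)$ be the set of $W^{1,1}$ sections $v$ with $|v|=1$ almost everywhere. In accordance with \eqref{beta}, for $v\in\mathcal U(L)$ we set
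$$\beta(v):=\ang{\nabla_0v,iv},\qquad J(v):=\omega_0+d\beta(v).$$
Then $\nabla_0v=i\beta(v)v$, and $\beta(wv)=\beta(v)+\ang{dw,iw}$ for all $w\in W^{1,1}(M,S^1)$.

Fix a smooth section $s$ transverse to the zero section, let $Z$ be its oriented zero set, and put $v_0:=s/|s|$. Near a point of $Z$, fix a unitary frame and take positively oriented coordinates with $x^1+ix^2=s$. In these coordinates $v_0=e^{i\theta}$, where $\theta$ is the polar angle in the $(x^1,x^2)$-plane, and $J(v_0)$ is the distributional differential of the angular form. This equals $2\pi\delta_0(x^1,x^2)\,dx^1\wedge dx^2$. Away from $Z$ we have $J(v_0)=0$. Thus
\begin{equation}\label{v0}
v_0\in\mathcal U(L),\qquad J(v_0)=2\pi Z.
\end{equation}
Every other element of $\mathcal U(L)$ is $wv_0$ for some $w\in W^{1,1}(M,S^1)$, and these maps are described by the following lemma.

\begin{lemma}\label{lift}
Every $w\in W^{1,1}(M,S^1)$ can be written as $e^{i\phi}$ with $\phi\in BV(M)$. Given any $\phi\in BV(M)$, the map $w=e^{i\phi}$ belongs to $W^{1,1}$ if and only if
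\begin{equation}\label{dphi}
d\phi=\gamma-2\pi S\quad\text{for some }\gamma\in L^1\text{ and }S\in\mathcal I_{n-1},
\end{equation}
and in this case $\gamma=\ang{dw,iw}$.
\end{lemma}

\begin{proof}
Given $w$, choose $t\in(-\frac12,\frac12)$ such that $A:=\{\operatorname{Re}w>t\}$ has finite perimeter. Take real functions $a_\pm\in C_c^\infty(\C)$ which restrict to branches of the argument on the arcs $\{|z|=1,\ \pm\operatorname{Re}z\ge-\frac12\}$. Then $\phi:=\mathbf 1_A\,a_+(w)+\mathbf 1_{M\setminus A}\,a_-(w)$ lies in $BV$, and $e^{i\phi}=w$.

For the second claim, the chain rule in (c) shows that $e^{i\phi}\in W^{1,1}$ exactly when $d^c\phi=0$ and $\phi^+-\phi^-\in2\pi\Z$ holds $\mathcal H^{n-1}$-almost everywhere on $\Sigma$. Since $d^c\phi$ vanishes on rectifiable sets, this says precisely that the singular part of $d\phi$ belongs to $2\pi\mathcal I_{n-1}$, which is \eqref{dphi}. In this case $\gamma=d^a\phi$ and $dw=iw\gamma$.
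\end{proof}

\begin{proposition}\label{unit}
If $v\in\mathcal U(L)$ and $\M(J(v))<\infty$, then $\frac1{2\pi}J(v)$ is an integral cycle dual to $c_1(L)$. Conversely, for every integral cycle $\Gamma$ dual to $c_1(L)$, there exists $v\in\mathcal U(L)$ with
$$J(v)=2\pi\Gamma\quad\text{and}\quad d^*\beta(v)=0.$$
\end{proposition}

\begin{proof}
Write $v=wv_0$. By Lemma \ref{lift}, $\beta(v)=\beta(v_0)+d\phi+2\pi S$ for some $S\in\mathcal I_{n-1}$. By \eqref{v0}, we get $J(v)=2\pi(Z+\partial S)$, and the first claim follows from (a) and (b).

Conversely, by (a) and (b) we have $\Gamma=Z+\partial S$ for an integral current $S$. The one-form $\lambda:=\beta(v_0)+2\pi S$ has finite mass, and so does $d\lambda=2\pi\Gamma-\omega_0$. By \eqref{hodge} and \eqref{green},
$$\lambda=\beta-d\phi,\quad\text{where }\ \beta:=H\lambda+d^*G\,d\lambda\in L^1\ \text{ and }\ \phi:=-d^*G\lambda\in L^1.$$
Thus $d\phi=(\beta-\beta(v_0))-2\pi S$, and in particular $\phi\in BV(M)$. By Lemma \ref{lift}, the section $v:=e^{i\phi}v_0$ belongs to $\mathcal U(L)$ and has $\beta(v)=\beta$. Since $d^*\beta=0$ and $d\beta=2\pi\Gamma-\omega_0$, the proof is complete.
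\end{proof}

\subsection{Proof of Theorem \ref{main}, part (i)}
Pass to a sequence along which the energies tend to their lower limit, and fix $p\in(1,\frac n{n-1})$; note that $p<2$. Write $\nabla_\epsilon=\nabla_0-i\alpha_\epsilon$, and let $\beta_\epsilon$ and $J_\epsilon$ be the forms in \eqref{beta}.

For a smooth map $\chi:M\to S^1$, the change of gauge $(u,\nabla)\mapsto(\chi u,\nabla-i\chi^*d\theta)$ preserves $|u|$, $E_\epsilon$ and $J$, and adds $\chi^*d\theta$ to $\beta$. The forms $\chi^*d\theta$ are the closed one-forms with periods in $2\pi\Z$. They include all exact forms and a lattice of full rank in the space of harmonic one-forms. We may therefore assume that $\beta_\epsilon$ has no exact component and that $H\beta_\epsilon$ is uniformly bounded. Then
$$\beta_\epsilon=H\beta_\epsilon+d^*G(J_\epsilon-\omega_0)$$
is bounded in $L^p$, by \eqref{JE} and \eqref{green}. Since $|u_\epsilon|\le1$ and $\|\nabla_\epsilon u_\epsilon\|_{L^2}^2\le\Lambda$, it follows that
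$$\alpha_\epsilon=\beta_\epsilon-\ang{\nabla_\epsilon u_\epsilon,iu_\epsilon}\quad\text{and}\quad\nabla_0u_\epsilon=\nabla_\epsilon u_\epsilon+i\alpha_\epsilon u_\epsilon$$
are bounded in $L^p$ as well.

Along a subsequence, $u_\epsilon$ converges to a section $v$ weakly in $W^{1,p}$ and almost everywhere, hence strongly in $L^q$ for all $q<\infty$. As $\int_M(1-|u_\epsilon|^2)^2\le4\Lambda\epsilon^2$, we have $v\in\mathcal U(L)$. Consequently,
$$\beta_\epsilon=\ang{\nabla_0u_\epsilon,iu_\epsilon}+(1-|u_\epsilon|^2)\alpha_\epsilon\rightharpoonup\beta(v),$$
and so $J_\epsilon\rightharpoonup J(v)$. By \eqref{JE}, we get $\M(J(v))\le\liminf_{\epsilon\to0}E_\epsilon(u_\epsilon,\nabla_\epsilon)$. Proposition \ref{unit} now shows that $\Gamma:=\frac1{2\pi}J(v)$ is an integral cycle dual to $c_1(L)$. \qed

\section{Recovery sequence}

\subsection{A vortex equation for two-forms}
We first solve \eqref{eq}. In this subsection and the next, the source can be any two-form $T$ of finite mass.

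\begin{lemma}\label{exist}
Whenever $4\epsilon^2\|HT\|_{L^\infty}\le1$, there exists a two-form $\xi_\epsilon\in W^{1,1}$ with
\begin{equation}\label{eqT}
\Delta\xi_\epsilon+\frac{f(\xi_\epsilon)}{2\epsilon^2}=T,
\end{equation}
and these solutions can be chosen so that $\|\xi_\epsilon\|_{L^1}\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
On each fiber, $f$ is the gradient of the convex $C^1$ function
$$\Phi(z):=\int_0^{|z|}(1-e^{-2r})\,dr,$$
which is $1$-Lipschitz and satisfies $|z|-\frac12\le\Phi(z)\le|z|$. Recall that $GT\in W^{1,1}$, by \eqref{green}. On two-forms $\eta\in W^{1,2}$, consider the continuous convex functional
$$I_\epsilon(\eta):=\int_M\Big(\epsilon^2|d\eta|^2+\epsilon^2|d^*\eta|^2+\Phi(GT+\eta)-2\epsilon^2\ang{HT,\eta}\Big).$$
By the assumption on $\epsilon$,
\begin{equation}\label{coercive}
I_\epsilon(\eta)\ge\epsilon^2\int_M(|d\eta|^2+|d^*\eta|^2)+\tfrac12\|\eta\|_{L^1}-\|GT\|_{L^1}-\tfrac12\vol(M).
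\end{equation}
Thus $I_\epsilon$ is coercive by \eqref{gaffney}, and it has a minimizer $\eta_\epsilon$. Set $\xi_\epsilon:=GT+\eta_\epsilon$. The Euler--Lagrange equation is $\Delta\eta_\epsilon+f(\xi_\epsilon)/2\epsilon^2=HT$. Adding the identity $\Delta GT=T-HT$ gives \eqref{eqT}.

Since $I_\epsilon(\eta_\epsilon)\le I_\epsilon(0)\le\|GT\|_{L^1}$, the bound \eqref{coercive} shows that $\eta_\epsilon$ is bounded in $L^1$. Hence $\int_M\Phi(\xi_\epsilon)\le I_\epsilon(\eta_\epsilon)+O(\epsilon^2)$. For any fixed smooth two-form $\zeta$, minimality then gives
$$\limsup_{\epsilon\to0}\int_M\Phi(\xi_\epsilon)\le\lim_{\epsilon\to0}I_\epsilon(\zeta)\le\|GT+\zeta\|_{L^1}.$$
The right-hand side can be made arbitrarily small, so $\int_M\Phi(\xi_\epsilon)\to0$. As $|z|\le\delta+\Phi(z)/(1-e^{-2\delta})$ for every $\delta>0$, we conclude that $\xi_\epsilon\to0$ in $L^1$.
\end{proof}

\subsection{The energy estimate}
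The sharp constant in \eqref{upper} comes from the following inequality. The formula \eqref{weitz} compares $d^*\xi$ with $D\xi$ only after integration, so a weight cannot simply be inserted in it. Instead, we apply it to each truncation of $\xi$ and average over the truncation level.

\begin{lemma}\label{key}
Every smooth two-form $\xi$ satisfies
$$\int_Me^{-2|\xi|}\big(|d|\xi||^2+|d^*\xi|^2\big)\le\int_M\ang{\Delta\xi,f(\xi)}+K\|\xi\|_{L^1}.$$
\end{lemma}

\begin{proof}
For $r>0$, let $\xi_r:=\kappa\xi$, where $\kappa:=\min\{1,r/|\xi|\}$. This is a Lipschitz form, and $D\xi_r=D\xi$ almost everywhere on $\{|\xi|\le r\}$. On $\{|\xi|>r\}$, write $\xi=|\xi|\tau$. There $D\xi_r=rD\tau$ and $D\xi=d|\xi|\otimes\tau+|\xi|D\tau$, while $\ang{D\tau,\tau}=0$. Hence $|D\xi_r|^2\le\ang{D\xi,D\xi_r}$ almost everywhere on $M$, and an integration by parts gives
$$\int_M|D\xi_r|^2\le\int_M\ang{\Delta\xi-\cR\xi,\xi_r}.$$
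Using $|d|\xi||\le|D\xi|$, and then \eqref{weitz} for $\xi_r$, we deduce that
\begin{align*}
\int_{\{|\xi|<r\}}\big(|d|\xi||^2+|d^*\xi|^2\big)
&\le\int_M\big(|D\xi_r|^2+|d^*\xi_r|^2\big)\\
&\le\int_M\big(2|D\xi_r|^2+\ang{\cR\xi_r,\xi_r}\big)\\
&\le2\int_M\ang{\Delta\xi,\xi_r}-\int_M\kappa(2-\kappa)\ang{\cR\xi,\xi}\\
&\le2\int_M\ang{\Delta\xi,\xi_r}+2Kr\|\xi\|_{L^1}.
\end{align*}
In the last step we used $\cR\ge-K$, $0<\kappa\le1$ and $\kappa|\xi|\le r$. Now multiply by $2e^{-2r}$ and integrate over $r\in(0,\infty)$. The claim follows from Fubini's theorem, because
\[
\int_{|\xi|}^\infty2e^{-2r}\,dr=e^{-2|\xi|},\qquad
\int_0^\infty4e^{-2r}\xi_r\,dr=f(\xi),\qquad
\int_0^\infty4re^{-2r}\,dr=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{estimate}
Let $\xi\in W^{1,1}$ solve \eqref{eqT}, and set $\rho:=e^{-|\xi|}$. Then
\begin{equation}\label{est}
\int_M\Big(|d\rho|^2+\rho^2|d^*\xi|^2+\frac{(1-\rho^2)^2}{2\epsilon^2}\Big)\le\M(T)+K\|\xi\|_{L^1}.
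\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma:=f(\xi)/2\epsilon^2$. The forms $\xi^t:=P_t\xi$ are smooth and satisfy $\Delta\xi^t=P_tT-P_t\sigma$. Let $\rho^t:=e^{-|\xi^t|}$. By Lemma \ref{key}, the bound $|f|\le1$ and \eqref{heat},
$$\int_M\big(|d\rho^t|^2+|\rho^td^*\xi^t|^2\big)+\int_M\ang{P_t\sigma,f(\xi^t)}\le e^{Kt}\M(T)+K\|\xi^t\|_{L^1}.$$
As $t\to0$, we have $\xi^t\to\xi$, $d^*\xi^t=P_td^*\xi\to d^*\xi$ and $P_t\sigma\to\sigma$ in $L^1$. Along a sequence, $\rho^t\to\rho$ and $f(\xi^t)\to f(\xi)$ boundedly and almost everywhere. Hence the second integral tends to
$$\int_M\ang{\sigma,f(\xi)}=\int_M\frac{(1-\rho^2)^2}{2\epsilon^2}.$$
The forms $d\rho^t$ and $\rho^td^*\xi^t$ are therefore bounded in $L^2$, and they converge as distributions to $d\rho$ and $\rho\,d^*\xi$. Weak lower semicontinuity of the $L^2$ norm gives \eqref{est}.
\end{proof}

\subsection{Proof of Theorem \ref{explicit} and of Theorem \ref{main}, part (ii)}

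\begin{proof}[Proof of Theorem \ref{explicit}]
Let $T:=2\pi\Gamma$. Take $\xi=\xi_\epsilon$ from Lemma \ref{exist}, and take $v\in\mathcal U(L)$ from Proposition \ref{unit}, so that $d\beta(v)=T-\omega_0$ and $d^*\beta(v)=0$. Dropping the subscript $\epsilon$, we write $\rho:=e^{-|\xi|}$ and $\sigma:=f(\xi)/2\epsilon^2$, and we define
$$u:=\rho v,\qquad\nabla:=\nabla_0-i\alpha,\qquad\alpha:=\beta(v)-d^*\xi.$$
A priori, $u\in W^{1,1}\cap L^\infty$ and $\alpha\in L^1$. Since $\nabla_0v=i\beta(v)v$, we have
\begin{equation}\label{Du}
\nabla u=(d\rho+i\rho\,d^*\xi)v,\qquad|\nabla u|^2=|d\rho|^2+\rho^2|d^*\xi|^2.
\end{equation}

By \eqref{eqT}, the curvature of $\nabla$ is
$$\omega_\nabla=\omega_0+d\alpha=T-dd^*\xi=\sigma+d^*d\xi.$$
As $\Gamma$ is a cycle, $dT=0$, and so $d\xi=Gd\Delta\xi=-dG\sigma$. Therefore $\omega_\nabla=\sigma-d^*dG\sigma$ is the orthogonal projection of $\sigma\in L^2$ onto the closed forms. Since $|\sigma|=(1-\rho^2)/2\epsilon^2$, it follows that
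\begin{equation}\label{curv}
\epsilon^2\int_M|\omega_\nabla|^2\le\epsilon^2\int_M|\sigma|^2=\int_M\frac{(1-\rho^2)^2}{4\epsilon^2}.
\end{equation}
By \eqref{Du} and \eqref{curv}, $E_\epsilon(u,\nabla)$ is at most the left-hand side of \eqref{est}. This proves \eqref{upper}.

The pair is of class $W^{1,2}$. Indeed, $d^*\alpha=0$ and $d\alpha=\omega_\nabla-\omega_0\in L^2$, so $\alpha\in W^{1,2}$ by \eqref{gaffney}. Then $\nabla_0u=\nabla u+i\alpha u\in L^2$.

It remains to identify the limit of the Jacobians. From \eqref{Du} we get $\ang{\nabla u,iu}=\rho^2d^*\xi$, and hence
$$\beta(v)-\beta(u,\nabla)=(1-\rho^2)d^*\xi=d^*\big((1-\rho^2)\xi\big)-2\rho\,\iota_{\grad\rho}\xi.$$
The Leibniz rule applies here because $1-\rho^2$ and $\xi$ lie in $W^{1,1}$ and all the products are integrable; note that $\rho|\xi|\le1$. Since $\rho^2|\xi|^2\le|\xi|$, we have
$$\|(1-\rho^2)\xi\|_{L^1}\le\|\xi\|_{L^1},\qquad\|\rho\,\iota_{\grad\rho}\xi\|_{L^1}\le\|d\rho\|_{L^2}\|\xi\|_{L^1}^{1/2}.$$
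Both quantities tend to zero with $\epsilon$, by Lemma \ref{exist} and \eqref{est}. Thus $\beta(u,\nabla)\rightharpoonup\beta(v)$ as distributions, and $J(u,\nabla)\rightharpoonup J(v)=2\pi\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix a small $\epsilon$, and let $(u,\nabla=\nabla_0-i\alpha)$ be the pair given by Theorem \ref{explicit}. Mollifying in local unitary frames and patching with a partition of unity, we find smooth $u^k\to u$ and $\alpha^k\to\alpha$, in $W^{1,2}$ and almost everywhere, with $|u^k|\le1$. By dominated convergence, $\alpha^ku^k\to\alpha u$ in $L^2$ and $|u^k|^2\to|u|^2$ in $L^2$. Writing $\nabla^k:=\nabla_0-i\alpha^k$, it follows that $E_\epsilon(u^k,\nabla^k)\to E_\epsilon(u,\nabla)$ and that $\beta(u^k,\nabla^k)\to\beta(u,\nabla)$ in $L^1$.

Choose $k=k(\epsilon)$ so large that both errors are less than $\epsilon$, and call the resulting smooth pair $(u_\epsilon,\nabla_\epsilon)$. Then Theorem \ref{explicit} gives
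$$J(u_\epsilon,\nabla_\epsilon)\rightharpoonup2\pi\Gamma\quad\text{and}\quad\limsup_{\epsilon\to0}E_\epsilon(u_\epsilon,\nabla_\epsilon)\le2\pi\M(\Gamma).$$
By \eqref{JE} and the lower semicontinuity of mass, the lower limit of the energies is at least $2\pi\M(\Gamma)$. Hence $E_\epsilon(u_\epsilon,\nabla_\epsilon)\to2\pi\M(\Gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO03} G. Alberti, S. Baldo and G. Orlandi, \emph{Functions with prescribed singularities}, J. Eur. Math. Soc. \textbf{5} (2003), 275--311.

\bibitem{ABO05} G. Alberti, S. Baldo and G. Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. \textbf{54} (2005), 1411--1472.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

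\bibitem{Bradlow} S. B. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. \textbf{135} (1990), 1--17.

\bibitem{Bredon} G. E. Bredon, \emph{Topology and geometry}, Springer, 1993.

\bibitem{CDO} G. Canevari, F. L. Dipasquale and G. Orlandi, \emph{The Yang--Mills--Higgs functional on complex line bundles: $\Gamma$-convergence and the London equation}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2206.03327.

\bibitem{DI} J. D\'avila and R. Ignat, \emph{Lifting of BV functions with values in $S^1$}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 159--164.

\bibitem{DHM} G. Dolzmann, N. Hungerb\"uhler and S. M\"uller, \emph{Non-linear elliptic systems with measure-valued right hand side}, Math. Z. \textbf{226} (1997), 545--574.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{LO} Y. Li and G. Orriols, \emph{Abelian Higgs vortices near a minimal surface with multiplicity}, arXiv:2612.13682 (2026).

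\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

\bibitem{PPS} D. Parise, A. Pigati and D. Stern, \emph{Convergence of the self-dual $U(1)$-Yang--Mills--Higgs energies to the $(n-2)$-area functional}, Comm. Pure Appl. Math. \textbf{77} (2024), 670--730; arXiv:2103.14615.

\bibitem{PPS3} D. Parise, A. Pigati and D. Stern, \emph{Nonabelian Yang--Mills--Higgs and Plateau's problem in codimension three}, arXiv:2502.07756 (2025).

\bibitem{PS} A. Pigati and D. Stern, \emph{Minimal submanifolds from the abelian Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem{deRham} G. de Rham, \emph{Differentiable manifolds: forms, currents, harmonic forms}, Springer, 1984.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Taubes} C. H. Taubes, \emph{Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations}, Comm. Math. Phys. \textbf{72} (1980), 277--292.

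\bibitem{Taylor} M. E. Taylor, \emph{Partial differential equations I--III}, second edition, Springer, 2011.

\end{thebibliography}

\end{document}
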